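\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\MAR}{MAR}
\DeclareMathOperator{\ISO}{ISO}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ht}{ht}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\prim}{\mathrm{prim}}

\begin{document}

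\title{On two counting theorems for indefinite ternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Gamburd, Ghosh, Sarnak and Whang on indefinite ternary forms. The $X\log X$ law for the Markoff spectrum follows from one tail bound for the minimum of a form, proved with the P\'olya--Vinogradov and large sieve inequalities. The density of isotropic forms follows from Moore's ergodicity theorem, without measure rigidity.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Two counting problems for ternary quadratic forms were recently settled by Gamburd, Ghosh, Sarnak and Whang \cite{GGSW}. This paper gives a simpler solution of each.

We identify a form $F(\mathbf x)=\mathbf x^t(f_{ij})\mathbf x$ with its symmetric $3\times3$ matrix, of determinant $D(F)$. It is \emph{integral} if the $f_{ij}$ are integers, and \emph{primitive} if they are also coprime. Put
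\[
\kappa(F)=\inf_{\mathbf x\in\Z^3\setminus\{\mathbf 0\}}|F(\mathbf x)|,\qquad \mu(F)=\frac{\kappa(F)^3}{|D(F)|}.
\]
The first problem goes back to Markoff. Let $\MAR(X)$ be the number of real nonsingular indefinite $F$ with $\mu(F)\ge1/X$, up to scaling and $\GL_3(\Z)$-equivalence. By Margulis's theorem \cite{Mar}, such an $F$ is proportional to an integral form. Hence
\begin{equation}\label{mar}
\MAR(X)=\#\{C: D(C)\le\kappa(C)^3X\},
\end{equation}
where $C$ runs over the classes of primitive integral indefinite forms of positive determinant. Margulis asked how fast this grows, and the answer is the following.

\begin{theorem}[{\cite[Thm.~1.1]{GGSW}}]\label{T1}
As $X\to\infty$ we have $\MAR(X)\sim\gamma X\log X$, with a constant $\gamma>0$.
\end{theorem}

\begin{remark}
The proof gives $\gamma=c\sum_{t\ge1}t^3\,\PP\{K=t\}$. Here $c$ is an Euler product, $\PP$ is an explicit product measure on families of $p$-adic forms, and $K$ is the local analogue of $\kappa$ (see Sec.~\ref{S-limit}).
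\end{remark}

The second problem is Serre's. For a subset $\Omega$ of the space $\Sym(\R)\simeq\R^6$ of real forms, let $\ISO_\prim(X\Omega)$ count the primitive integral $F\in X\Omega$ which are isotropic over $\Q$. For a box about the origin its order of magnitude is $X^6/\sqrt{\log X}$, the upper bound being due to Serre \cite{Ser} and the lower bound to Hooley \cite{Hoo}. Let $\Omega^\iso$ be the set of forms in $\Omega$ which are isotropic over $\R$, and let $\lambda_p^\iso$ be the probability that a matrix in $\Sym(\Z_p)$ is primitive and isotropic.

\begin{theorem}[{cf.\ \cite[Thm.~1.3 and Rem.~1.4]{GGSW}}]\label{T2}
Let $\Omega$ be bounded, with boundary of measure zero. As $X\to\infty$,
\[
\ISO_\prim(X\Omega)=\bigl(\varpi\Vol(\Omega^\iso)+o(1)\bigr)\frac{X^6}{\sqrt{\log (X^3)}},\qquad
\varpi=\frac2{\sqrt\pi}\prod_p\lambda_p^\iso\Bigl(1-\frac1p\Bigr)^{-1/2}.
\]
\end{theorem}

\begin{remark}
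Theorem 1.3 of \cite{GGSW} is printed with $\sqrt{\log X}$ in the denominator, while Remark 1.4 and Sec.~8 of that paper give the density $\varpi/\sqrt{\log D(F)}$. As $|D(F)|$ is typically of size $X^3$ on $X\Omega$, these differ by a factor $\sqrt3$. Our proof confirms the latter, and we have stated the theorem accordingly. The degree enters in the same way in the work of Sofos \cite{Sof} on Serre's problem in many variables.
\end{remark}

Theorem \ref{T1} is deduced from two statements about
\[
N(Y,T)=\#\{C: D(C)\le Y,\ \kappa(C)>T\}.
\]
For each fixed integer $t\ge0$, as $Y\to\infty$,
\begin{equation}\tag{A}\label{A}
N(Y,t)=\bigl(c\,\PP\{K>t\}+o(1)\bigr)\,Y\log Y,
\end{equation}
and uniformly for $Y\ge2$ and $T\ge1$,
\begin{equation}\tag{B}\label{B}
N(Y,T)\ll_\ve T^{-4+\ve}\,Y\log Y.
\end{equation}
In view of the cube in \eqref{mar}, any exponent below $-3$ in \eqref{B} would do.

The paper has two parts, one for each theorem. The proof of \eqref{A} is a condensed version of the argument of \cite{GGSW}. From there we take the factorization of the determinant, the use of packets (our cells), and the observation that most genera have one class; see also \cite{GGSW2}. The mean values that we need are all elementary.

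The main difficulty is to control the large values of $\kappa$. In \cite{GGSW} this is done for each packet separately, by combining Burgess's bound, Brun's lower bound sieve, Linnik's theorem on the least prime in a progression, and a combinatorial argument. The bound \eqref{B} replaces all of these. Like those authors we use Watson's method \cite{Wat} to find a small integer represented by $F$. The difference is that we fix the threshold $T$ first. Then only the prime factors of $D(F)$ below $T$ matter, and these are almost always so few that inclusion-exclusion handles them. Also, the few characters whose sums of length $T$ fail to cancel can be discarded, as in the work of Linnik \cite{Lin} and Erd\H os \cite{Erd} on the least quadratic non-residue.

For Theorem \ref{T2}, the proof in \cite{GGSW} rests on the equidistribution of individual classes \cite{EO}, and so on Ratner's theorem. We observe that Serre's sieve makes every limit of the rescaled counting measures absolutely continuous, after which ergodicity is enough. This scheme (absolute continuity, ergodicity, then an unfolding to find the constant) is the one Mirzakhani \cite{Mir} used to count simple closed geodesics. It treats all $\Omega$ at once, so that no approximation by cones is needed. We use Siegel's mass formula and the multiplicativity of the isotropic mass as in \cite{GGSW}, but need neither Siegel's average over all classes nor tables of local masses. We do not reprove the further results of that paper, such as the numerical values of the $2$-adic factors and the refinement to short intervals.

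No result of \cite{GGSW} is assumed. Apart from Margulis's theorem, the classical theorems that we quote are stated in Appendix \ref{App}.

\section{Part 1: The Markoff spectrum}

Let $\mathfrak F$ be the set of primitive integral indefinite ternary forms of positive determinant, and $h(d)$ the number of its classes of determinant $d$.

\begin{notation}\
\begin{enumerate}
\item $\tau(n)$ and $\omega(n)$ count the divisors and the prime divisors of $n$. The number $\ve>0$ is small, and implied constants may depend on it.
\item A determinant is always written $d=rs$, where $s$ is the product of the odd primes dividing $d$ exactly once.
\item $q(r)=8\prod_{p\mid r,\,p>2}p$, so that $q(r)^2\mid 64r$.
\item $\cX(r)$ is the set of primitive real Dirichlet characters with conductor dividing $q(r)$, including the trivial one. Thus $|\cX(r)|\ll r^\ve$.
\end{enumerate}
\end{notation}

Either $r$ or $r/2$ is squarefull, so $r$ takes $O(\sqrt R)$ values up to $R$. Sums over $r$ run over these values, and
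\begin{equation}\label{rsum}
\sum_{r\ge R}r^{\ve-1}\ll R^{\ve-1/2}.
\end{equation}

The next lemma is all that we need about spinor genera. Its second part is due to Jones and Watson \cite{JW}, and we prove it by Kneser's method \cite{Kne}.

\begin{lemma}\label{spinor}
Let $F\in\mathfrak F$ have determinant $d=rs$.
\begin{enumerate}
\item The number of classes in the genus of $F$ is at most the number of $\chi\in\cX(r)$ with $\chi(p)=1$ for all $p\mid s$.
\item Suppose that $n\ne0$ is represented by $F$ over every $\Z_p$, and that $v_\ell(n)$ is odd for some prime $\ell\nmid2d$. Then $F$ represents $n$ over $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Prop.~\ref{P-eichler} the classes in the genus correspond to the elements of $J/\Q^*\Theta$. This group is killed by $2$, so its characters are given by primitive real Dirichlet characters $\chi$.

Let $p\nmid2r$. Over $\Z_p$ we have $F\simeq\langle u_1,u_2,d/u_1u_2\rangle$ with units $u_i$, and $F$ represents every unit. The reflections in vectors of unit value are integral, so $\Theta_p\supseteq\Z_p^*$ and $\chi$ is unramified at $p$. If $p\mid s$, the reflection in the third basis vector gives $\Theta_p=\Q_p^*$, and so $\chi(p)=1$. This proves (1).

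For (2), by Prop.~\ref{P-global} some lattice $L\subset\Q^3$ in the genus contains a vector $v$ with $F(v)=n$. So does $\sigma L$, for every $\sigma\in\SO_F(\A)$ fixing $v$. These $\sigma$ are the adelic rotations of the plane $v^\perp$, and their spinor norms are the norms of the ideles of $E=\Q(\sqrt{-nd})$. The only nontrivial character of $J/\Q^*$ which kills these norms is the one attached to $E$. It is ramified at $\ell$, so it does not kill $\Theta$. Hence the norms map onto $J/\Q^*\Theta$, and every class in the genus contains one of the lattices $\sigma L$.
\end{proof}

\begin{lemma}\label{most}\
\begin{enumerate}
\item $h(rs)\ll r^\ve\tau(s)$. In particular, for $Y\ge2$ there are $O(r^{\ve-1}Y\log Y)$ classes with $D\le Y$ and given $r$.
\item All but $O(Y)$ of the classes with $D\le Y$ are anisotropic and alone in their genus.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $d=rs$. By Prop.~\ref{P-local} there are $O(r^\ve)$ choices for the local classes at the primes dividing $2r$, and two at each $p\mid s$. Each genus has at most $|\cX(r)|$ classes. This gives (1).

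Only one of the two choices at $p\mid s$ is isotropic, so the isotropic classes number $\ll\sum_r r^\ve Y/r\ll Y$. If a genus of determinant $rs$ has several classes, then $\tau(s)=(1*\chi)(s)$ for some nontrivial $\chi\in\cX(r)$, by Lemma \ref{spinor}(1). Now $1*\chi\ge0$ and
\[
\sum_{n\le Z}(1*\chi)(n)=Z\sum_{a\le Z}\frac{\chi(a)}a+O(Z)\ll Z\log q(r).
\]
So these genera contain $\ll\sum_r r^\ve|\cX(r)|(Y/r)\log q(r)\ll Y$ classes in all.
\end{proof}

\section{The limiting distribution of the minimum}\label{S-limit}

In this section we prove \eqref{A}. Let $\Gen_p$ and $g_p(k)$ be as in Prop.~\ref{P-local}, and let $i_p$ be the index of the squares in $\Z_p^*$. Put
\[
W_p=\sum_{k\ge0}\frac{g_p(k)}{p^k}=1+\frac2p+O\Bigl(\frac1{p^2}\Bigr),\qquad
c=\frac12\prod_pW_p\Bigl(1-\frac1p\Bigr)^2>0.
\]
Giving $F_p\in\Gen_p$ the weight $|D(F_p)|_p/(i_pW_p)$ defines a probability measure on $\Gen_p$. Let $\PP$ be the product measure on $\prod_p\Gen_p$. For a point $(F_p)$ of this space let $K\in\{1,2,\dots,\infty\}$ be the infimum of $|n|$ over the integers $n\ne0$ represented by every $F_p$. Since $\PP\{p^2\mid D(F_p)\}\ll p^{-2}$, almost every point has a well defined finite invariant $r$, formed from the valuations of the $D(F_p)$.

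We regard a genus as a point of $\prod_p\Gen_p$. A class which is anisotropic and alone in its genus has $\kappa=K$, by Prop.~\ref{P-global}. So Lemma \ref{most}(2) gives
\begin{equation}\label{togenera}
N(Y,t)=\#\{\text{genera with }D\le Y\text{ and }K>t\}+O(Y).
\end{equation}

Let $S$ be a finite set of primes containing $2$. A \emph{cell} with support $S$ is the subset of $\prod_p\Gen_p$ obtained by prescribing $F_p$ for $p\in S$ and requiring $p^2\nmid D(F_p)$ for $p\notin S$.

\begin{lemma}\label{cell}
The number of genera with $D\le Y$ in a cell $U$ is asymptotic to $c\,\PP(U)\,Y\log Y$.
\end{lemma}

\begin{proof}
Put $Q=4\prod_{p\in S}p$ and $e=\prod_{p\in S}|D(F_p)|_p^{-1}$. The determinants compatible with $U$ are the numbers $en$, where $n$ is squarefree and lies in a certain coset of the squares in $(\Z/Q\Z)^*$. There are $\prod_{p\in S}i_p$ such cosets. At each $p\mid n$ we may choose an isotropic or an anisotropic class, subject only to the parity condition of Prop.~\ref{P-global}. So each such $n>1$ gives exactly $\tau(n)/2$ genera.

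For $(u,Q)=1$ we have
\[
\sum_{\substack{n\le Z\\ n\equiv u\,(Q)}}\tau(n)=\sum_{\substack{a\le Z\\(a,Q)=1}}\Bigl(\frac Z{aQ}+O(1)\Bigr)\sim\frac{Z\log Z}{\varphi(Q)}\prod_{p\in S}\Bigl(1-\frac1p\Bigr)^2.
\]
The restriction of $\tau$ to squarefree numbers is $\tau*b$, where $b$ is multiplicative and $\sum_kb(p^k)x^k=(1+2x)(1-x)^2=1-3x^2+2x^3$. As $\sum|b(n)|/n$ converges, restricting to squarefree $n$ multiplies the asymptotic by $\sum_{(n,Q)=1}b(n)/n$. The number of genera is therefore asymptotic to
\[
\frac{Y\log Y}{2e}\prod_{p\in S}\frac1{i_p}\Bigl(1-\frac1p\Bigr)^2\prod_{p\notin S}\Bigl(1+\frac2p\Bigr)\Bigl(1-\frac1p\Bigr)^2=c\,\PP(U)\,Y\log Y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{A}]
Fix $r$, and let $S$ be the set of primes dividing $2r\cdot t!$. At a point with invariant $r$, each $F_p$ with $p\notin S$ represents all units, hence all $n$ with $1\le|n|\le t$. So the points with invariant $r$ and $K>t$ form a finite disjoint union of cells with support $S$, and Lemma \ref{cell} counts the genera among them. By Lemma \ref{most}(1) and \eqref{rsum} we may sum over $r$ by dominated convergence. Now use \eqref{togenera}.
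\end{proof}

\section{Forms with a large minimum}

In this section we prove \eqref{B}. Fix $0<\delta<1/100$, on which implied constants may depend. By Lemma \ref{most}(1) we may assume that $T$ is large in terms of $\delta$. Write $S_\chi(y)=\sum_{n\le y}\chi(n)$. Call a nontrivial primitive real character $\chi$ of conductor $f_\chi\le8T^4$ \emph{bad} if $|S_\chi(y)|>T^{1-\delta}$ for some $y\le T$.

\begin{lemma}\label{bad}
There are $O(T^{18\delta})$ bad characters, and each has $f_\chi\gg T^{2-3\delta}$.
\end{lemma}

\begin{proof}
The second claim follows from the P\'olya--Vinogradov inequality. If $\chi$ is bad, then $|S_\chi(y)|\ge\frac12T^{1-\delta}$ for one of the $O(T^\delta)$ multiples $y\le T$ of $\lfloor\frac12T^{1-\delta}\rfloor$. Fix such a $y$. We have $S_\chi(y)^8=\sum_{n\le T^8}a_n\chi(n)$, where $a_n$ is independent of $\chi$ and $0\le a_n\le\tau(n)^8$. The large sieve (Prop.~\ref{P-char}) gives
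\[
\sum_{f_\chi\le8T^4}|S_\chi(y)|^{16}\ll T^{16+\delta}.
\]
So each $y$ accounts for $O(T^{17\delta})$ characters.
\end{proof}

Let $s_T$ be the product of the primes $p\le T$ dividing $s$.

\begin{proposition}\label{small}
Let $F\in\mathfrak F$ have determinant $d=rs$. Then $\kappa(F)\le2T$, provided that
\[
\textup{(i)}\ \ r\le T^8,\qquad\textup{(ii)}\ \ \text{no }\chi\in\cX(r)\text{ is bad},\qquad\textup{(iii)}\ \ \tau(s_T)\le T^{\delta/5}.
\]
\end{proposition}

\begin{proof}
As $F$ is primitive, the greatest common divisor $e$ of its values is $1$ or $2$. By the Chinese remainder theorem $F$ takes a value $ea$ with $(a,2d)=1$. Consider the integers $n$ with
\begin{equation}\label{good}
1\le n\le T,\qquad(n,2d)=1,\qquad\chi(n)=\chi(a)\ \text{ for all }\chi\in\cX(r).
\end{equation}
For $p\mid2r$ the quotient $n/a$ is the square of a unit, so $F$ represents $en$ over $\Z_p$. For $p\nmid2r$ it does so by Prop.~\ref{P-local}(2). If $n$ is not a square, Lemma \ref{spinor}(2) shows that $F$ represents $en$ over $\Z$. It is thus enough to show that \eqref{good} has more than $\sqrt T$ solutions.

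Let $M$ be the product of the primes $p\le T$ dividing $2d$. For $n\le T$, the condition $(n,2d)=1$ is the same as $(n,M)=1$. So the number of solutions is
\[
\frac1{|\cX(r)|}\sum_{\chi\in\cX(r)}\chi(a)\sum_{b\mid M}(-1)^{\omega(b)}\chi(b)S_\chi(T/b).
\]
For trivial $\chi$ the inner sum is at least $T\varphi(M)/M-\tau(M)$, and $\varphi(M)/M\ge1/\tau(M)$. The other $\chi$ have conductor at most $q(r)\le8T^4$, so by (ii) their inner sums are at most $\tau(M)T^{1-\delta}$ in absolute value. By (i) and (iii), both $|\cX(r)|$ and $\tau(M)\le\tau(2r)\tau(s_T)$ are at most $T^{\delta/4}$. The number of solutions is therefore at least
\[
\frac T{|\cX(r)|\tau(M)}-\tau(M)T^{1-\delta}\ge T^{1-\delta/2}-T^{1-3\delta/4}>\sqrt T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{B}]
We use Lemma \ref{most}(1) to count the classes with $D\le Y$ for which one of the three conditions fails.

By \eqref{rsum}, condition (i) fails for $O(T^{-4+8\delta}Y\log Y)$ classes.

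Suppose that (i) holds and (ii) fails. Then $64r=f_\chi^2k$ with $\chi$ bad and $k\le64T^8$. By Lemma \ref{bad} the number of these classes is
\[
\ll Y\log Y\sum_{\chi\text{ bad}}\ \sum_{k\le64T^8}\frac{T^{8\delta}}{f_\chi^2k}\ll T^{-4+33\delta}\,Y\log Y.
\]

For (iii), fix an integer $j\ge25/\delta$, so that $\tau(s_T)^j>T^5$ when (iii) fails. Writing $s=s_Tk$ and summing over $k$ first, we get
\[
\sum_{s\le Y/r}\tau(s)\tau(s_T)^j\ll\frac{Y\log Y}r\prod_{p\le T}\Bigl(1+\frac{2^{j+1}}p\Bigr)\ll\frac{Y\log Y}r(\log T)^{2^{j+1}}.
\]
Multiplying by $r^\delta T^{-5}$ and summing over $r$, we find that (iii) fails for $O(T^{-4}Y\log Y)$ classes.

Hence $N(Y,2T)\ll T^{-4+33\delta}Y\log Y$, and $\delta$ is arbitrarily small.
\end{proof}

\section{The asymptotics of $\MAR(X)$}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{A} and \eqref{B} we have $\PP\{K>t\}\ll t^{-4+\ve}$. So $K$ is almost surely finite, and
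\[
\gamma=c\sum_{t\ge1}t^3\,\PP\{K=t\}
\]
satisfies $0<c\le\gamma<\infty$. For fixed $t\ge1$, the classes with $\kappa=t$ contribute
\[
N(t^3X,t-1)-N(t^3X,t)=\bigl(c\,t^3\,\PP\{K=t\}+o(1)\bigr)X\log X
\]
to \eqref{mar}, by \eqref{A}. Splitting into ranges $T<\kappa\le2T$ and using \eqref{B}, we see that for $X\ge2$ the classes with $\kappa>T_0$ contribute at most
\[
\sum_{T=T_0,\,2T_0,\,4T_0,\dots}N(8T^3X,T)\ll T_0^{-1/2}X\log X.
\]
Let $X\to\infty$ and then $T_0\to\infty$.
\end{proof}

\section{Part 2: The density of isotropic forms}

This part is independent of Part 1. Define a measure on $\Sym(\R)$ by
\[
\nu_X=\frac{\sqrt{\log(X^3)}}{X^6}\sum_{F\text{ primitive, isotropic}}\delta_{F/X}.
\]
We shall show that $\nu_X$ converges vaguely to $\varpi$ times Lebesgue measure on the cone of indefinite forms, which implies Theorem \ref{T2}. We write $F[g]=g^tFg$.

\subsection{Local densities}
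For $d\ne0$ let $V_d$ be the variety $D(F)=d$, with the $\SL_3$-invariant volume form $\omega_d=\prod_{i\le j}df_{ij}/dD$. Let $\beta_p(d)$ be the $\omega_d$-measure of the set of primitive isotropic forms in $V_d(\Z_p)$. For a unit $u$, the maps $F\mapsto uF$ and $F\mapsto F[\operatorname{diag}(u,1,1)]$ preserve measure, primitivity and isotropy, and they multiply $D$ by $u^3$ and $u^2$. So $\beta_p(d)$ depends only on $v_p(d)$, and
\begin{equation}\label{beta}
(1-p^{-1})p^{-k}\beta_p(p^k)=\operatorname{Prob}\{F\text{ is primitive and isotropic},\ v_p(D)=k\}.
\end{equation}

\begin{lemma}\label{mean}
Put $B(d)=2\prod_p\beta_p(d)$. Then $\sum_{d\le N}B(d)\sim\varpi N/\sqrt{\log N}$.
\end{lemma}

\begin{proof}
Let $p$ be odd. A form is nonsingular modulo $p$ with probability $(1-p^{-1})(1-p^{-3})$, and it is then isotropic. A form of rank two modulo $p$ is given by one of $p^2+p+1$ radicals and a nonsingular binary form. Of the binary forms, $\frac12p(p-1)(p+1)$ are split and $\frac12p(p-1)^2$ are not. A lift to $\Z_p$ has $v_p(D)=1$ with probability $1-p^{-1}$, and it is then isotropic exactly in the split case. Thus
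\begin{gather}
\beta_p(1)=1-p^{-3},\qquad\beta_p(p)=(1-p^{-3})\frac{p+1}{2p},\notag\\
w_p:=\operatorname{Prob}\{F\text{ is anisotropic},\ v_p(D)=1\}=(1-p^{-3})\frac{(p-1)^2}{2p^3}.\label{wp}
\end{gather}
Also $\beta_2(1)>0$, since the $\Z_2$-class of $\langle1,-1,-1\rangle$ is open.

Next we show that $\beta_p(p^k)\ll1$ for all $p$ and $k$. By \eqref{beta} it suffices to show that $\operatorname{Prob}\{F\text{ is primitive},\ p^k\mid D\}\ll p^{-k}$. In a primitive $F$, some principal $2\times2$ minor or some diagonal entry is a unit. In the first case $D$ is linear in the remaining diagonal entry, with unit coefficient, and the bound is clear. In the second, completing the square makes $D$ a unit multiple of $xz-y^2$, with $(x,y,z)$ uniform in $\Z_p^3$. Write $(x,y,z)=p^j(x',y',z')$ with $(x',y',z')$ primitive. If $2j<k$ and $p^k\mid D$, then one of $x',z'$ is a unit, and with $y'$ it determines the other modulo $p^{k-2j}$. So the probability is at most $p^{-3k/2}+2\sum_jp^{-3j}p^{2j-k}\ll p^{-k}$.

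Prop.~\ref{P-wirsing} now applies to the multiplicative function $B(d)/B(1)$. It gives the stated constant, because $\sum_kp^{-k}\beta_p(p^k)=\lambda_p^\iso(1-p^{-1})^{-1}$ by \eqref{beta}.
\end{proof}

The next lemma is Serre's upper bound, applied to an arbitrary cube.

\begin{lemma}\label{sieve}
For every cube $Q\subset\Sym(\R)$ with sides parallel to the axes, $\limsup_{X\to\infty}\nu_X(Q)\ll\Vol(Q)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
The event in \eqref{wp} depends only on $F$ modulo $p^2$. So the isotropic forms omit a proportion $w_p$ of the residue classes modulo $p^2$, where we put $w_2=0$. Apply Prop.~\ref{P-wirsing} to the function $n\prod_{p\mid n}w_p$, supported on squarefree $n$. Partial summation gives $L(z)\gg\sqrt{\log z}$ in Prop.~\ref{P-sieve}, which we apply to the cube $XQ$.
\end{proof}

\subsection{Orbits in the space of lattices}
Let $G=\SL_3(\R)$, $\Gamma=\SL_3(\Z)$, $F_0=\langle1,-1,-1\rangle$ and $H=\SO_{F_0}(\R)$. Let $V^+$ be the cone of real indefinite forms with $D>0$, and put $\tilde F=F/D(F)^{1/3}$ for $F\in V^+$. The map $g\mapsto F_0[g]$ identifies $H\backslash G$ with $V^+\cap V_1(\R)$. Under $F\mapsto\tilde F$ the measure $\omega_t$ becomes $t\omega_1$, so Lebesgue measure on $V^+$ is $t\,dt\,d\omega_1(\tilde F)$, with $t=D(F)$. Normalize the Haar measures so that $G/\Gamma$ has volume one and $dg=dh\,d\omega_1$.

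Since $-I$ acts trivially, the classes of integral forms are the $\Gamma$-orbits. If $\tilde F=F_0[g]$, the class of $F$ determines the orbit $Hg\Gamma/\Gamma\simeq H/(H\cap g\Gamma g^{-1})$, which carries the measure induced by $dh$. Let $\eta_d$ be the sum of these measures over the primitive isotropic classes of determinant $d>0$. It is an $H$-invariant measure on $G/\Gamma$. For $\Phi\in C_c(G)$ put
\[
\Phi^\Gamma(g\Gamma)=\sum_{\xi\in\Gamma}\Phi(g\xi),\qquad\Phi^H(F_0[g])=\int_H\Phi(hg)\,dh.
\]
Unfolding each orbit gives
\begin{equation}\label{unfold}
\int_{G/\Gamma}\Phi^\Gamma\,d\eta_d=\sum_{\substack{F\text{ primitive, isotropic}\\D(F)=d}}\Phi^H(\tilde F).
\end{equation}

We write $|\eta|$ for the total mass of a measure $\eta$. The following is Siegel's mass formula, in the form used by Borovoi and Rudnick \cite{BR}.

\begin{lemma}\label{mass}
$|\eta_d|=d\,B(d)$.
\end{lemma}

\begin{proof}
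Let $F$ be primitive and isotropic of determinant $d$, and let $F_i$ represent the classes in its genus. Choose rational invariant volume forms on $\SL_3$ and $\SO_F$ with quotient $\omega_d$. Prop.~\ref{P-tam} says that
\begin{align*}
1&=\vol(G/\Gamma)\prod_p\vol\SL_3(\Z_p),\\
2&=\sum_i\vol\bigl(\SO_{F_i}(\R)/\SO_{F_i}(\Z)\bigr)\prod_p\vol\SO_F(\Z_p).
\end{align*}
The ratio $\vol\SL_3(\Z_p)/\vol\SO_F(\Z_p)$ is the $\omega_d$-measure of the orbit $O_p=F[\SL_3(\Z_p)]$, which is the part of the $\Z_p$-class of $F$ lying in $V_d$. Dividing, we get
\[
\sum_i\frac{\vol(\SO_{F_i}(\R)/\SO_{F_i}(\Z))}{\vol(G/\Gamma)}=2\prod_p\omega_d(O_p).
\]
As $dh$ was normalized by $\omega_1$ instead of $\omega_d$, the genus contributes $d$ times this to $|\eta_d|$. By Prop.~\ref{P-global}, the isotropic genera of determinant $d$ correspond to arbitrary families of isotropic local classes of determinant $d$. Summing over these gives the lemma.
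\end{proof}

To prevent escape of mass we use the height function of Eskin, Margulis and Mozes \cite{EMM}. The lemma is well known, and we include the proof.

\begin{lemma}\label{tight}
There are a proper continuous function $\Ht\colon G/\Gamma\to[0,\infty)$ and a constant $A$ such that $\int\Ht\,d\eta\le A|\eta|$ for every finite $H$-invariant measure $\eta$.
\end{lemma}

\begin{proof}
View $G/\Gamma$ as the space of unimodular lattices $\Lambda\subset\R^3$, and let $\Lambda^*$ be the dual lattice. Put $\alpha(\Lambda)=\max_{0\ne v\in\Lambda}|v|^{-1/4}$ and $\Ht(\Lambda)=\alpha(\Lambda)+\alpha(\Lambda^*)$. This is proper by Mahler's criterion.

Let $a_t\in H$ fix $x_3$ and multiply $x_1\pm x_2$ by $e^{\pm t}$. Let $k\in H$ be a uniformly random rotation of the $(x_2,x_3)$-plane. For a unit vector $v$ we have $|a_{\pm t}kv|\ge e^t|v_1+b\cos\vartheta|/\sqrt2$, where $v_1^2+b^2=1$ and $\vartheta$ is a uniform angle. The probability that $|v_1+b\cos\vartheta|<\ve$ is $O(\sqrt\ve)$, uniformly in $v$. So we can fix $t>0$ such that
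\[
\int|a_{\pm t}kv|^{-1/4}\,dk\le\tfrac14|v|^{-1/4}\qquad(v\ne0).
\]
Let $P$ be the averaging operator $P\phi(\Lambda)=\int\phi(a_tk\Lambda)\,dk$, and let $v$ be a shortest nonzero vector of $\Lambda$. If $a_tkv$ is shortest in $a_tk\Lambda$ for every $k$, then $P\alpha(\Lambda)\le\frac14\alpha(\Lambda)$. Otherwise $\Lambda$ contains a vector $w$, independent of $v$, with $|w|\le e^{2t}|v|$. Then $0\ne v\times w\in\Lambda^*$, and so $P\alpha(\Lambda)\ll\alpha(\Lambda)\ll\alpha(\Lambda^*)^{1/2}$. Since $(a_tk\Lambda)^*=a_{-t}k\Lambda^*$, the same argument applies to the dual. Hence, for some $A$,
\[
P\Ht\le\tfrac14\Ht+O(\sqrt{\Ht})\le\tfrac12\Ht+\tfrac12A,
\]
and so $P^n\Ht\le2^{-n}\Ht+A$. By invariance,
\[
\int\min(\Ht,R)\,d\eta=\int P^n\min(\Ht,R)\,d\eta\le\int\min(2^{-n}\Ht+A,R)\,d\eta.
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\section{The asymptotics of $\ISO_\prim(X\Omega)$}

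\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{sieve}, every sequence $X\to\infty$ has a subsequence along which $\nu_X$ converges vaguely, and the limit has a bounded density $\rho$ with respect to Lebesgue measure. We work along such a subsequence. The function $\rho$ vanishes on the definite forms and is invariant under $F\mapsto-F$. So it suffices to show that $\rho=\varpi$ almost everywhere on $V^+$.

Each $\nu_X$ is $\Gamma$-invariant, and hence so is $\rho$. By Moore's theorem (Prop.~\ref{P-moore}), $\Gamma$ acts ergodically on each level set of $D$ in $V^+$. By Fubini's theorem, $\rho(F)=\psi(D(F))$ almost everywhere on $V^+$, for some bounded function $\psi$.

To find $\psi$, take $u\ge0$ in $C_c(0,\infty)$ and put
\[
m_X=\frac{\sqrt{\log(X^3)}}{X^6}\sum_{d\ge1}u(d/X^3)\,\eta_d,\qquad I=\int_0^\infty u(t)\psi(t)\,t\,dt.
\]
By \eqref{unfold}, for every $\Phi\in C_c(G)$,
\[
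\int_{G/\Gamma}\Phi^\Gamma\,dm_X=\int_{V^+}u(D(F))\,\Phi^H(\tilde F)\,d\nu_X(F)\longrightarrow I\int_{H\backslash G}\Phi^H\,d\omega_1=I\int_{G/\Gamma}\Phi^\Gamma\,dg.
\]
Every function in $C_c(G/\Gamma)$ has the form $\Phi^\Gamma$. So $m_X$ converges vaguely to $I$ times the invariant probability measure on $G/\Gamma$. On the other hand, Lemmas \ref{mass} and \ref{mean} give
\[
|m_X|\longrightarrow\varpi\int_0^\infty u(t)\,t\,dt.
\]
By Lemma \ref{tight}, the mass of $m_X$ outside the compact set $\{\Ht\le R\}$ is at most $A|m_X|/R$. Thus no mass is lost in the limit, and $I=\varpi\int u(t)\,t\,dt$. As $u$ is arbitrary, $\psi=\varpi$ almost everywhere.
\end{proof}

\appendix

\section{Classical results}\label{App}

\subsection{Quadratic forms}
Let $\Gen_p$ be the set of $\GL_3(\Z_p)$-classes of primitive nonsingular ternary forms over $\Z_p$. Their determinants are taken modulo squares of units.

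\begin{proposition}[Jordan decomposition, {\cite[Ch.~8]{Cas}}]\label{P-local}\
\begin{enumerate}
\item The number $g_p(k)$ of classes in $\Gen_p$ with a given determinant of valuation $k$ is $O(k+1)$, uniformly in $p$. (Scaling by units shows that it depends only on $p$ and $k$.)
\item Let $p$ be odd. Then $g_p(0)=1$, and this class is isotropic and represents all of $\Z_p$. Also $g_p(1)=2$; exactly one of these two classes is isotropic, and both represent all units.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Chs.~6 and 9]{Cas}}]\label{P-global}
The genera of primitive integral indefinite ternary forms of determinant $d>0$ correspond bijectively to the families $(F_p)\in\prod_p\Gen_p$ in which every $F_p$ has determinant $d$ and an even number of the $F_p$ are anisotropic. The forms in a genus are isotropic if and only if every $F_p$ is. A nonzero integer represented by every $F_p$ is represented by some form in the genus.
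\end{proposition}

\begin{proposition}[Eichler, Kneser; {\cite[102:7 and 104:5]{OM}}]\label{P-eichler}
Let $F$ be a nonsingular indefinite integral ternary form. Let $\Theta_p\supseteq(\Q_p^*)^2$ be the group of spinor norms of $\SO_F(\Z_p)$. Let $J$ be the idele group of $\Q$, and put $\Theta=J\cap(\R^*\times\prod_p\Theta_p)$. Sending the lattice $\sigma\Z^3$, for $\sigma\in\SO_F(\A)$, to the spinor norm of $\sigma$ gives a bijection from the classes in the genus of $F$ onto the finite group $J/\Q^*\Theta$.
\end{proposition}

\begin{proposition}[Siegel, Weil; \cite{Wei}]\label{P-tam}
The Tamagawa number of $\SL_3$ is $1$, and that of $\SO_F$, for $F$ a nonsingular rational ternary form, is $2$.
\end{proposition}

\subsection{Analytic and ergodic results}
Of the following, only the first is used in Part 1.

\begin{proposition}[{\cite[Thms.~12.5 and 7.13]{IK}}]\label{P-char}
For a primitive character $\chi$ of conductor $f>1$ we have $\sum_{n\le y}\chi(n)\ll\sqrt f\log f$. For any complex numbers $a_n$,
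\[
\sum_{f\le Q}\ \sum_{\chi\bmod f\textup{ primitive}}\Bigl|\sum_{n\le N}a_n\chi(n)\Bigr|^2\le(N+Q^2)\sum_{n\le N}|a_n|^2.
\]
\end{proposition}

\begin{proposition}[The large sieve modulo squares, {\cite[p.~401]{Ser}}]\label{P-sieve}
Let $\mathcal A\subset\Z^6$ lie in a cube of side $N\ge1$. Suppose that for each $p$ it omits at least a proportion $w_p<1$ of the residue classes modulo $p^2$. Then
\[
|\mathcal A|\ll\frac{N^6}{L(N^{1/4})},\qquad L(z)=\sum_{\substack{n\le z\\ n\textup{ squarefree}}}\ \prod_{p\mid n}\frac{w_p}{1-w_p}.
\]
\end{proposition}

\begin{proposition}[Wirsing \cite{Wir}]\label{P-wirsing}
Let $f\ge0$ be multiplicative and bounded on prime powers, with $f(p)=\frac12+O(1/p)$. Then
\[
\sum_{n\le N}f(n)\sim\frac N{\sqrt{\pi\log N}}\prod_p\Bigl(1-\frac1p\Bigr)^{1/2}\sum_{k\ge0}\frac{f(p^k)}{p^k}.
\]
\end{proposition}

\begin{proposition}[Moore \cite{Moo}]\label{P-moore}
If $H$ is a closed noncompact subgroup of $\SL_3(\R)$, then $\SL_3(\Z)$ acts ergodically on $H\backslash\SL_3(\R)$.
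\end{proposition}

\begin{thebibliography}{GGSW2}
\footnotesize

\bibitem[BR]{BR} M. Borovoi and Z. Rudnick, \emph{Hardy--Littlewood varieties and semisimple groups}, Invent. Math. 119 (1995), 37--66.

\bibitem[Cas]{Cas} J. W. S. Cassels, \emph{Rational Quadratic Forms}, Academic Press, 1978.

\bibitem[Erd]{Erd} P. Erd\H os, \emph{Remarks on number theory I}, Mat. Lapok 12 (1961), 10--17.

\bibitem[EMM]{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem[EO]{EO} A. Eskin and H. Oh, \emph{Representations of integers by an invariant polynomial and unipotent flows}, Duke Math. J. 135 (2006), 481--506.

\bibitem[GGSW]{GGSW} A. Gamburd, A. Ghosh, P. Sarnak and J. P. Whang, \emph{On indefinite integral ternary quadratic forms}, arXiv:2603.05849.

\bibitem[GGSW2]{GGSW2} A. Gamburd, A. Ghosh, P. Sarnak and J. P. Whang, \emph{Moments of genus invariants and $\ell$-adic variations on Siegel's averages}, arXiv:2611.36534.

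\bibitem[Hoo]{Hoo} C. Hooley, \emph{On ternary quadratic forms that represent zero II}, J. Reine Angew. Math. 602 (2007), 179--225.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[JW]{JW} B. W. Jones and G. L. Watson, \emph{On indefinite ternary quadratic forms}, Canad. J. Math. 8 (1956), 592--608.

\bibitem[Kne]{Kne} M. Kneser, \emph{Darstellungsma\ss e indefiniter quadratischer Formen}, Math. Z. 77 (1961), 188--194.

\bibitem[Lin]{Lin} Yu. V. Linnik, \emph{A remark on the least quadratic non-residue}, Dokl. Akad. Nauk SSSR 36 (1942), 119--120.

\bibitem[Mar]{Mar} G. A. Margulis, \emph{Formes quadratiques ind\'efinies et flots unipotents sur les espaces homog\`enes}, C. R. Acad. Sci. Paris 304 (1987), 249--253.

\bibitem[Mir]{Mir} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. 168 (2008), 97--125.

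\bibitem[Moo]{Moo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. 88 (1966), 154--178.

\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Sp\'ecialisation des \'el\'ements de $\mathrm{Br}_2(\Q(T_1,\dots,T_n))$}, C. R. Acad. Sci. Paris 311 (1990), 397--402.

\bibitem[Sof]{Sof} E. Sofos, \emph{Serre's problem on statistics of Brauer symbols}, arXiv:2609.13142.

\bibitem[Wat]{Wat} G. L. Watson, \emph{The minimum of an indefinite quadratic form with integral coefficients}, J. London Math. Soc. 32 (1957), 503--507.

\bibitem[Wei]{Wei} A. Weil, \emph{Adeles and Algebraic Groups}, Birkh\"auser, 1982.

\bibitem[Wir]{Wir} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. 143 (1961), 75--102.

\end{thebibliography}

\end{document}
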